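\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Symp}{\mathrm{Sym}^+}
\newcommand{\Mp}{(\SO\times\Diag^+)(p)}
\newcommand{\gf}{\mathfrak g}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\dsr}{d_{\mathcal{SR}}}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert_F}

\title{Geodesic lifts of scaling--rotation curves of symmetric
positive-definite matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
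\maketitle

\begin{abstract}
A scaling--rotation curve of symmetric positive-definite (SPD) matrices is
the image of a geodesic in the space of eigen-decompositions. Jung,
Schwartzman and Groisser determined all geodesics that have a given image.
We give a short, self-contained proof of their theorem, in every dimension
and with no restriction on eigenvalue multiplicities. The proof compares
the entries of one matrix equation, selects a nonzero term of a
determinant, and takes one derivative. It treats necessity and sufficiency
together. It also shows that the infinitely many bracket conditions in the
theorem amount to a finite linear system, from which the uniqueness
properties of minimal scaling--rotation curves follow by convexity.
\end{abstract}

\section{Introduction}

One way to deform a symmetric positive-definite (SPD) matrix is to turn its
eigenvectors at a steady angular rate while its eigenvalues grow or decay
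exponentially. These \emph{scaling--rotation curves} were proposed by
Schwartzman \cite{Sch} for diffusion tensor imaging. Jung, Schwartzman and
Groisser \cite{JSG} realized them as images of geodesics in the manifold of
eigen-decompositions, and used them to define a distance and an
interpolation method. Later work has treated explicit formulas in low
dimensions \cite{GJS17}, uniqueness \cite{GJSu} and averaging \cite{JRGS}.

The difficulty in this geometry is that many geodesics have the same image.
The main structural theorem of \cite{JSG}, Theorem~3.8 there, lists all of
them. Its proof compares two eigen-decompositions at each time $t$
separately, which produces a permutation and a stabilizer element depending
on $t$. Both must be controlled at the times when eigenvalues cross. The
resulting condition is then converted into Lie brackets by solving
differential equations in a compact Lie group and its Lie algebra.

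In this paper we prove the same theorem without these steps. We work with
the matrix $Q(t)$ that relates the two moving eigenvector frames, which is
smooth from the outset. Equality of the two curves says exactly that certain
entries of $Q(t)$ vanish identically. A single permutation is read off from
$\det Q(0)$. What remains is to decide when a matrix function commutes with
two fixed diagonal matrices, and one differentiation settles this. No result
of \cite{JSG} is used. Some of the ingredients are older, in particular the
logarithmic derivative in the last step \cite{CSZ,JSG}, and we credit them
in Section~\ref{sec:comparison}.

Section~\ref{sec:curves} fixes notation. Section~\ref{sec:lifts} states the
main theorem and its consequences, including the results on minimal curves
in \cite[Theorems~3.14 and 3.15]{JSG}. Section~\ref{sec:comparison} compares
the proof with earlier arguments. The complete proof of the main theorem is
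Appendix~\ref{app:main}, and the consequences are proved in
Appendix~\ref{app:more}.

\section{Scaling--rotation curves and geodesics}\label{sec:curves}

We keep the notation of \cite{JSG}. All matrices are real and $p\times p$,
and a prime denotes the transpose. The sets of SPD, rotation, antisymmetric,
diagonal and positive diagonal matrices are $\Symp(p)$, $\SO(p)$, $\so(p)$,
$\Diag(p)$ and $\Diag^+(p)$. We write $[B,C]=\ad_B(C)=BC-CB$, and
$\norm{\cdot}$ for the Frobenius norm.

The space of eigen-decompositions is $\Mp=\SO(p)\times\Diag^+(p)$, and the
\emph{eigen-composition} map is $c(U,D)=UDU'$. Fix $k>0$, and give the
tangent vector $(AU,LD)$ at $(U,D)$ the squared length
$\frac k2\norm{A}^2+\norm{L}^2$. This metric is bi-invariant, so its
geodesics are the curves
\begin{equation}\label{eq:geodesic}
\gamma(t;U,D,A,L)=(e^{tA}U,\;e^{tL}D),\qquad A\in\so(p),\ L\in\Diag(p).
\end{equation}
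The image of \eqref{eq:geodesic} under $c$ is the \emph{scaling--rotation
curve}
\begin{equation}\label{eq:curve}
\chi(t;U,D,A,L)=e^{tA}U\,De^{tL}\,U'e^{-tA}.
\end{equation}

\begin{definition}
Let $\pi$ be an element of the symmetric group $S_p$, and let
$D,L\in\Diag(p)$ have diagonal entries $d_i,l_i$.
\begin{enumerate}
\item[(i)] $P_\pi\in\SO(p)$ is the permutation matrix that sends the $i$th
basis vector to the $\pi(i)$th, with its first row negated if $\pi$ is odd.
Thus $D_\pi:=P_\pi DP_\pi'$ is diagonal and has $d_i$ in position $\pi(i)$.
\item[(ii)] $G_{D,L}\subset\SO(p)$ and $\gf_{D,L}\subset\so(p)$ consist of
the elements that commute with both $D$ and $L$.
\end{enumerate}
\end{definition}

A matrix commutes with both $D$ and $L$ exactly when its $(i,j)$ entry is
zero whenever $(d_i,l_i)\neq(d_j,l_j)$. Hence $G_{D,L}$ and $\gf_{D,L}$ are
the group and the Lie algebra that carry these names in \cite{JSG}.

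\section{Geodesic lifts of scaling--rotation curves}\label{sec:lifts}

\subsection{Characterization of the lifts}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem~3.8]{JSG}}]\label{thm:main}
Let $\chi(t)=\chi(t;U,D,A,L)$, and let $I$ be an interval of positive length
with $0\in I$. A geodesic $\gamma:I\to\Mp$ satisfies $c\circ\gamma=\chi$ on
$I$ if and only if
\[
\gamma(t)=\gamma(t;URP_\pi',D_\pi,B,L_\pi)
\]
for some $\pi\in S_p$, $R\in G_{D,L}$ and $B\in\so(p)$ such that, with
$\tA=U'AU$ and $\tB=U'BU$,
\begin{enumerate}
\item[(i)] $\tB-\tA\in\gf_{D,L}$, and
\item[(ii)] $(\ad_{\tB})^j(\tA)\in\gf_{D,L}$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

If some $\chi(t)$ has distinct eigenvalues, then the pairs $(d_i,l_i)$ are
distinct. In that case $\gf_{D,L}=0$, and $G_{D,L}$ consists of the $2^{p-1}$
diagonal rotation matrices. So $B=A$, and there are exactly $p!\,2^{p-1}$
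lifts, as in \cite[Corollary~3.9]{JSG}.

Condition (ii) is an infinite list of polynomial equations in $B$. The proof
gives a more convenient form.

\begin{corollary}\label{cor:linear}
Conditions (i) and (ii) of Theorem~\ref{thm:main} hold if and only if
\begin{equation}\label{eq:linear}
(\ad_{\tA})^j(\tB-\tA)\in\gf_{D,L}\qquad\text{for }0\le j\le\dim\gf_{D,L}.
\end{equation}
In particular, the matrices $B$ that satisfy them form an affine subspace of
$\so(p)$ containing $A$.
\end{corollary}

\subsection{Minimal scaling--rotation curves}

Let $\log(VU')$ denote an antisymmetric logarithm of $VU'$ of least norm. By
\eqref{eq:geodesic}, the geodesic distance $d$ on $\Mp$ is given by
\begin{equation}\label{eq:dist}
d\big((U,D),(V,\Lambda)\big)^2
=\tfrac k2\norm{\log(VU')}^2+\norm{\log(D^{-1}\Lambda)}^2 .
\end{equation}

\begin{definition}
For $X,Y\in\Symp(p)$, the \emph{scaling--rotation distance} $\dsr(X,Y)$ is
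the distance between the fibers $\Ec_X=c^{-1}(X)$ and $\Ec_Y=c^{-1}(Y)$. A
pair in $\Ec_X\times\Ec_Y$ at this distance is a \emph{minimal pair}. A
geodesic on $[0,1]$ from $\Ec_X$ to $\Ec_Y$ of this length is a
\emph{minimal geodesic}, and its image under $c$ is a \emph{minimal curve}.
\end{definition}

\begin{theorem}\label{thm:minimal}
Let $((U,D),(V,\Lambda))$ be a minimal pair for $X$ and $Y$. Put
$A=\log(VU')$, $L=\log(D^{-1}\Lambda)$ and $\chi_o(t)=\chi(t;U,D,A,L)$ for
$0\le t\le 1$.
\begin{enumerate}
\item[(i)] The curve $\chi_o$ is minimal.
\item[(ii)] Different minimal geodesics starting at $(U,D)$ give different
minimal curves. In particular, if $((U,D),(V_1,\Lambda_1))$ is another
minimal pair, the curve that (i) assigns to it is not $\chi_o$.
\item[(iii)] The curve $\chi_o$ is the only minimal curve from $X$ to $Y$ in
each of the following cases:
\begin{enumerate}
\item[(a)] $\Lambda$ is a multiple of the identity;
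\item[(b)] $D$ has distinct eigenvalues, $(V,\Lambda)$ is the only point of
$\Ec_Y$ nearest to $(U,D)$, and $VU'$ has only one antisymmetric logarithm
of least norm.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (i) is \cite[Theorem~3.14]{JSG}, and parts (ii) and (iii) correspond to
\cite[Theorem~3.15]{JSG}. The last hypothesis in (b) is not listed there.
Nothing is lost by adding it: whenever it fails, (ii) gives two different
minimal curves. Minimal pairs with more than one such logarithm exist for
$p\ge11$ \cite{GJSu}.
\end{remark}

\section{Comparison to earlier arguments}\label{sec:comparison}

The only other proof of Theorem~\ref{thm:main} known to us is the one in
\cite[Appendix~B]{JSG}. It has two halves.

The first half applies a classification of eigen-decompositions
\cite[Theorem~3.3]{JSG} at each time, obtaining permutations $\pi_t$ and
rotations $R(t)$ with no a priori regularity. It then shows that the
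permuted parameters are constant, deletes the crossing times, replaces
$\pi_t$ by a constant permutation, and extends $R(t)$ smoothly over the
deleted times. Steps~1 and 2 of Appendix~\ref{app:main} replace all of this.
They make no time-dependent choice, and the classification of
eigen-decompositions becomes the special case of constant curves. We do
reuse the observation that two different exponential functions agree at most
once \cite[Lemma~B.1]{JSG}. Comparing entries after passing to two
eigenbases is a standard device, familiar for example from \cite{HW}. Related
facts about analytic decompositions of general matrix paths can be found in
\cite[Chapter~II]{Kato} and \cite{BBMN}; we do not need them.

The second half is \cite[Lemma~B.2]{JSG}, which decides when
$e^{-tA}e^{tB}$ stays in a Lie subgroup. For necessity, it derives and solves
a differential equation for the logarithmic derivative. For sufficiency, it
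integrates a second equation in the subgroup and identifies the solution by
a uniqueness argument. The idea of expanding the logarithmic derivative in
iterated brackets appears there, and earlier in the work of \v Cap, Slov\'ak
and \v Z\'adn\'\i k on curves in homogeneous spaces
\cite[\S\S2.2--2.4]{CSZ}. Step~3 uses the same expansion. It is shorter
because the subgroup in question is the centralizer of $D$ and $L$.
Membership can therefore be tested by differentiating a conjugate of $D$ or
$L$, which gives both implications without an existence or uniqueness
theorem for differential equations.

\appendix

\section{Proof of the main theorem}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\gamma(t)=\gamma(t;V,\Lambda,B,N)$, and let $d_i,l_i,\lambda_i,n_i$
be the diagonal entries of $D,L,\Lambda,N$. Put
\[
h(t)=e^{-t\tA}e^{t\tB},\qquad Q(t)=U'e^{-tA}e^{tB}V=h(t)\,U'V .
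\]

\emph{Step 1: compare entries.} Multiply the equation
$\chi(t)=c(\gamma(t))$ by $U'e^{-tA}$ on the left and by $e^{tB}V$ on the
right. It becomes $De^{tL}Q(t)=Q(t)\Lambda e^{tN}$, that is,
\[
\big(d_ie^{tl_i}-\lambda_je^{tn_j}\big)\,Q_{ij}(t)=0\qquad\text{for all }i,j.
\]
The first factor is identically zero if $(d_i,l_i)=(\lambda_j,n_j)$.
Otherwise it has at most one zero, as one sees by taking logarithms. Since
$Q_{ij}$ is continuous, $\chi=c\circ\gamma$ on $I$ if and only if $Q_{ij}$
vanishes on $I$ whenever $(d_i,l_i)\ne(\lambda_j,n_j)$. In matrix form, this
condition is
\begin{equation}\label{eq:intertwine}
DQ(t)=Q(t)\Lambda\quad\text{and}\quad LQ(t)=Q(t)N\qquad\text{for all }t\in I.
\end{equation}

\emph{Step 2: find the permutation.} Some term $\pm\prod_iQ_{i,\pi(i)}(0)$
of $\det Q(0)=1$ is nonzero. If \eqref{eq:intertwine} holds, then
$(\lambda_{\pi(i)},n_{\pi(i)})=(d_i,l_i)$ for every $i$. So in both
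directions of the theorem we may assume that $\Lambda=D_\pi$ and $N=L_\pi$
for some $\pi\in S_p$. Define $R\in\SO(p)$ by $V=URP_\pi'$. Then
$Q(t)=h(t)RP_\pi'$, and \eqref{eq:intertwine} says that $h(t)R$ commutes
with $D$ and $L$ for all $t\in I$. Since $h(0)$ is the identity, this means
that $R\in G_{D,L}$ and
\begin{equation}\label{eq:commute}
h(t)\text{ commutes with $D$ and $L$ for all }t\in I.
\end{equation}

\emph{Step 3: differentiate.} We have
$\frac{d}{dt}h(t)=e^{-t\tA}(\tB-\tA)e^{t\tB}=h(t)M(t)$, where
\begin{equation}\label{eq:series}
M(t)=e^{-t\tB}(\tB-\tA)e^{t\tB}
=\sum_{j\ge0}\frac{(-t)^j}{j!}\,(\ad_{\tB})^j(\tB-\tA).
\end{equation}
Hence, for $Z=D$ and for $Z=L$,
\[
\frac{d}{dt}\big(hZh^{-1}\big)=h\,[M,Z]\,h^{-1}.
\]
Since $hZh^{-1}=Z$ at $t=0$, condition \eqref{eq:commute} holds if and only
if $M(t)$ commutes with $D$ and $L$ on $I$. As $I$ has positive length, this
happens if and only if every coefficient of the power series
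\eqref{eq:series} commutes with $D$ and $L$, that is,
\begin{equation}\label{eq:brackets}
(\ad_{\tB})^j(\tB-\tA)\in\gf_{D,L}\qquad\text{for all }j\ge0.
\end{equation}
The case $j=0$ is (i). Since $\ad_{\tB}(\tB)=0$, the cases $j\ge1$ are (ii).
\end{proof}

\section{Additional proofs}\label{app:more}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Exchanging $A$ and $B$ replaces $h$ by $h^{-1}$, and so does not affect
\eqref{eq:commute}. By Step~3, conditions (i) and (ii) therefore hold if and
only if $C_j:=(\ad_{\tA})^j(\tB-\tA)$ lies in $\gf_{D,L}$ for all $j\ge0$.

Suppose that $C_0,\dots,C_m\in\gf_{D,L}$, where $m=\dim\gf_{D,L}$. These
matrices are linearly dependent, so some $C_r$ with $r\le m$ lies in the
span of $C_0,\dots,C_{r-1}$ (the zero space if $r=0$). This span is
contained in $\gf_{D,L}$ and is invariant under $\ad_{\tA}$, so it contains
every $C_j$. Finally, \eqref{eq:linear} is linear in $B-A$.
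\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
(i) The geodesic $\gamma(t;U,D,A,L)$, $0\le t\le1$, ends at $(V,\Lambda)$.
By \eqref{eq:dist} its length is $d((U,D),(V,\Lambda))=\dsr(X,Y)$, and its
image is $\chi_o$.

(ii) Suppose that the minimal geodesics $\gamma(t;U,D,B_0,N_0)$ and
$\gamma(t;U,D,B_1,N_1)$ have the same image $\chi$. For this pair $Q(0)$ is
the identity, so \eqref{eq:intertwine} gives $N_0=N_1$. The two lengths are
equal, so $\norm{B_0}=\norm{B_1}$. Put $\bar B=(B_0+B_1)/2$. By
Theorem~\ref{thm:main} and Corollary~\ref{cor:linear}, the geodesic
$\gamma(t;U,D,\bar B,N_0)$ also has image $\chi$, and hence joins $\Ec_X$ to
$\Ec_Y$. If $B_0\ne B_1$, then $\norm{\bar B}<\norm{B_0}$, which contradicts
minimality.

(iii) Let $\gamma(t)=\gamma(t;V_0,\Lambda_0,B,N)$ be any minimal geodesic.

In case (a), $Y$ is $\lambda$ times the identity for some $\lambda>0$.
Replacing $B$ by $0$ leaves the endpoint in $\Ec_Y$, so minimality forces
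$B=0$. Then $c(\gamma(t))=\lambda^tX^{1-t}$, whichever minimal geodesic was
chosen.

In case (b), apply Theorem~\ref{thm:main} to the constant curve $X$. It
gives $(V_0,\Lambda_0)=(UP,P'DP)$ with $P=RP_\pi'$, where $R$ commutes with
$D$ and is therefore diagonal. So $P$ is a signed permutation matrix, and
$\gamma(t;U,D,B,PNP')$ is a geodesic with the same image and length as
$\gamma$. We may thus assume that $\gamma$ starts at $(U,D)$. Its endpoint
is then a point of $\Ec_Y$ nearest to $(U,D)$, namely $(V,\Lambda)$. It
follows that $N=L$, $e^B=VU'$ and $\norm B=\norm A$. Hence $B=A$ and
$c\circ\gamma=\chi_o$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBMN}
A.~Bunse-Gerstner, R.~Byers, V.~Mehrmann and N.~K. Nichols,
\emph{Numerical computation of an analytic singular value decomposition of a
matrix valued function}, Numer. Math., 60 (1991), pp.~1--39.

\bibitem{CSZ}
A.~\v Cap, J.~Slov\'ak and V.~\v Z\'adn\'\i k,
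\emph{On distinguished curves in parabolic geometries},
Transform. Groups, 9 (2004), pp.~143--166; arXiv:math/0308051.

\bibitem{GJS17}
D.~Groisser, S.~Jung and A.~Schwartzman,
\emph{Geometric foundations for scaling-rotation statistics on symmetric
positive definite matrices: minimal smooth scaling-rotation curves in low
dimensions}, Electron. J. Stat., 11 (2017), pp.~1092--1159.

\bibitem{GJSu}
D.~Groisser, S.~Jung and A.~Schwartzman,
\emph{Uniqueness questions in a scaling-rotation geometry on the space of
symmetric positive-definite matrices}, arXiv:1702.03237.

\bibitem{HW}
A.~J. Hoffman and H.~W. Wielandt,
\emph{The variation of the spectrum of a normal matrix},
Duke Math. J., 20 (1953), pp.~37--39.

\bibitem{JRGS}
S.~Jung, B.~Rooks, D.~Groisser and A.~Schwartzman,
\emph{Averaging symmetric positive-definite matrices on the space of
eigen-decompositions}, arXiv:2306.12025.

\bibitem{JSG}
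S.~Jung, A.~Schwartzman and D.~Groisser,
\emph{Scaling-rotation distance and interpolation of symmetric
positive-definite matrices}, SIAM J. Matrix Anal. Appl., 36 (2015),
pp.~1180--1201; arXiv:1406.3361.

\bibitem{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{Sch}
A.~Schwartzman,
\emph{Random Ellipsoids and False Discovery Rates: Statistics for Diffusion
Tensor Imaging Data}, Ph.D. thesis, Stanford University, 2006.

\end{thebibliography}

\end{document}
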